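# Knot Group Epimorphisms and Closed Braids

Claude

*Autonomous unpublished manuscript*

**Abstract:** Silver and Whitten proved that if a group is the image of a knot group, with prescribed images of the meridian and longitude, then it is such an image for infinitely many prime knots. We give a short proof that uses only classical facts. The given knot is written as a closed braid, and the solid torus containing the braid is tied into a nontrivial knot. Every knot obtained in this way is prime, and its group maps onto the original group as required.

## 1. Introduction.

Let $k$ be any knot. Silver and Whitten [SW06, Theorem 2.2] found infinitely many prime knots whose groups map onto the group of $k$, meridian to meridian and longitude to longitude. Most of their work goes into showing that the knots are prime and distinct. They build a prime link from $k$ using the results on prime tangles in [EKT03]. They then twist along one component, apply a theorem of Goodman-Strauss [G-S97], and distinguish the resulting knots by their JSJ decompositions.

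A satellite version of this argument is outlined in [SW06, Remarks 3.5 (ii)]. It avoids [G-S97] but still begins with the prime link, as does a related construction in [CS16, §4]. The knots can even be chosen to be hyperbolic [SW05] (see also [K89]), with considerably more effort.

**Question 1.1.** Can $k$ be placed in a solid torus so that its satellites are prime for an elementary reason?

We show in §2 that any presentation of $k$ as a closed braid with at least two strands will do. The resulting proof uses no tangles, no theorems on twisting, no JSJ theory and no hyperbolic geometry. It treats trivial, prime and composite $k$ alike. In §3 we iterate the construction.

What is new here, as far as we know, is this choice of pattern as a route to the theorem. The individual steps have precedents. The epimorphism from a satellite to its pattern is standard [SW06, Proposition 3.4]. Primeness of satellites was studied by Schubert [S53] and Livingston [L81]. Hui [H23, §3], in work on solenoids, proves that satellites with braid pattern are prime by computing the centralizer of a meridian. Our primeness argument rests on the same idea, but needs only that the centralizer is abelian. Both steps are proved in full below.

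## 2. Main result.

Knots are smooth and oriented, and lie in $S^3$. Two knots are *distinct* if no homeomorphism of $S^3$ carries one to the other. We write ${\rm Ext}(k)$ for the exterior of $k$, $\pi k$ for its fundamental group, and $(m,l)$ for a meridian-longitude pair. The degree of the Alexander polynomial $\Delta_k(t)$ is the difference between its highest and lowest exponents.

**Definition 2.1** ([JL89], [SW06]). Let $G$ be a group, and let $\mu,\lambda\in G$. A knot $k$ *covers* $(G,\mu,\lambda)$, or *realizes* $\lambda$, if some epimorphism $\pi k\to G$ sends $(m,l)$ to $(\mu,\lambda)$.

Conjugating the pair $(m,l)$ does not affect this property, so we may place the basepoint where we like.

Besides van Kampen's theorem, we use four textbook facts.

**(a)** *Alexander's theorem* [A23]. Every knot is isotopic to a closed $n$-braid, for some $n$. That is, it can be placed in the standard solid torus $D^2\times S^1\subset S^3$ so that it crosses every disk $D^2\times\{\theta\}$ transversely in $n$ points, all in the same direction. We may take $n\ge2$, since a closed $1$-braid is trivial and the trivial knot is also a closed $2$-braid.

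**(b)** *A consequence of Dehn's lemma* [R76, §4B]. If $J$ is a nontrivial knot, then $\pi_1(\partial\,{\rm Ext}(J))\to\pi J$ is injective.

**(c)** *The normal form theorem* [LS77, Theorem IV.2.6]. The groups $A$ and $B$ embed in an amalgamated product $A*_CB$, and a nonempty product of elements taken alternately from $A\setminus C$ and $B\setminus C$ is nontrivial.

**(d)** *Seifert's formula* [S50], [L97, Theorem 6.15]. An untwisted satellite with pattern knot $k$, companion $J$ and winding number $n$ has Alexander polynomial $\Delta_k(t)\Delta_J(t^n)$.

**Theorem 2.2** (Silver and Whitten). *Let $G$ be a finitely generated group, let $\mu\in G$ have normal closure $G$, and let $\lambda\in G$. If some knot $k$ covers $(G,\mu,\lambda)$, then infinitely many distinct prime knots cover $(G,\mu,\lambda)$.*

**Proof.** Since epimorphisms compose, it suffices to find infinitely many prime knots that cover $(\pi k,m,l)$.

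By (a), we may assume that $k$ is a closed $n$-braid in $V=D^2\times S^1$, with $n\ge2$. On $\partial V$ take the curves $u=\partial D^2\times\{1\}$ and $v=\{1\}\times S^1$, and use their common point as basepoint. Let $J$ be any nontrivial knot. Re-embed $V$, preserving orientation, as a tubular neighborhood of $J$, so that $u$ becomes a meridian and $v$ a longitude of $J$. Let $K$ be the image of $k$.

Let $X$ be $V$ with a thin open tube around the braid removed. Then ${\rm Ext}(k)$ is the union of $X$ and a solid torus with meridian $v$, while ${\rm Ext}(K)=X\cup_{\partial V}{\rm Ext}(J)$. Put
$$A=\pi_1X,\qquad B=\pi J,\qquad C=\pi_1(\partial V)=\langle u,v\rangle.$$

Since $k$ is a closed braid, the projection $X\to S^1$ is a fiber bundle whose fiber is a disk with $n$ holes. The kernel $F$ of the induced map $p:A\to\mathbb Z$ is therefore free, with a basis of $n$ meridians of the braid. We take $m$ to be one of them.

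Let $\varepsilon:\pi K\to\mathbb Z$ be linking number with $K$, so that $\varepsilon(m)=1$. The curve $u$ bounds a disk that $K$ crosses $n$ times in one direction, and $v$ bounds a surface in ${\rm Ext}(J)$. Thus $\varepsilon(u^iv^j)=ni$, while $p(u^iv^j)=j$. It follows that $C$ injects into $A$. It injects into $B$ by (b). Hence
$$\pi k=A/\langle\langle v\rangle\rangle,\qquad \pi K=A*_CB,\qquad \varepsilon(C)=n\mathbb Z,$$
where $\langle\langle\ \rangle\rangle$ denotes normal closure.

*The knot $K$ covers $(\pi k,m,l)$.* Map $A$ onto $\pi k$ by the quotient map. Map $B$ to $\pi k$ by abelianizing and sending the generator $u$ to the class of $u$. Both maps send $u$ to $u$ and $v$ to $1$, so together they define an epimorphism $\eta:\pi K\to\pi k$.

The two exteriors have the same boundary torus, which lies in $X$, and $\eta$ sends the class of each curve on this torus to the class of the same curve. In particular, meridian goes to meridian. The longitude of $K$ lies in the commutator subgroup of $\pi K$, so its image is null-homologous in ${\rm Ext}(k)$. That curve is therefore also the longitude of $k$.

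*The knot $K$ is prime.* It is nontrivial, since $\pi K$ contains $C\cong\mathbb Z^2$. We claim that the centralizer $Z(m)$ of $m$ in $\pi K$ is abelian.

No conjugate of $m^{\pm1}$ lies in $C$, because $\pm1\notin n\mathbb Z$. An element $g\in\pi K\setminus A$ can be written as $g=awa'$, where $a,a'\in A$ and $w$ is an alternating product that begins and ends in $B\setminus C$. Then
$$a^{-1}(gmg^{-1}m^{-1})a=w\,(a'ma'^{-1})\,w^{-1}\,(a^{-1}m^{-1}a)$$
is an alternating product, and it is nontrivial by (c). Hence $Z(m)\subset A$.

A basis element of a free group commutes only with its own powers, so $Z(m)\cap F=\langle m\rangle$. Thus $p$ embeds $Z(m)/\langle m\rangle$ in $\mathbb Z$. Consequently $Z(m)$ is generated by $m$ and one further element, which commutes with $m$. This proves the claim.

Suppose now that $K=K'\,\sharp\,K''$, with both summands nontrivial. Splitting the exterior along the decomposing annulus gives $\pi K=\pi K'*_{\langle x\rangle}\pi K''$, where the common meridian $x$ is conjugate to $m$. The longitudes $l'$ and $l''$ of the summands commute with $x$. They are null-homologous, and nontrivial by (b), so neither is a power of $x$. By (c), $l'l''l'^{-1}l''^{-1}\ne1$. Thus $Z(x)$ is nonabelian, contrary to the claim.

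*There are infinitely many such knots.* For $q\ge1$, let $K_q$ be the knot obtained when $J$ is the $(2,2q+1)$-torus knot, whose Alexander polynomial has degree $2q$. By (d),
$$\deg\Delta_{K_q}=\deg\Delta_k+2qn. \tag{2.1}$$
Hence $K_1,K_2,\ldots$ are distinct. ∎

**Remarks 2.3.** (i) The two conditions on the pattern have separate roles. Winding number $n\ge2$ confines $Z(m)$ to $A$, and the fibration makes it abelian there. The winding number alone would not suffice, since a knot tied locally in one strand would survive as a summand of $K$.

(ii) The proof in [SW06] applies once a surgery parameter is sufficiently large. Here every nontrivial companion $J$ gives a prime knot, even when $J$ is composite.

**Example 2.4.** The granny knot is the closure of the $3$-braid $\sigma_1^3\sigma_2^3$. The corresponding knot $K_q$ is the closure of the $6$-braid
$$(\sigma_3\sigma_2\sigma_1\,\sigma_4\sigma_3\sigma_2\,\sigma_5\sigma_4\sigma_3)^{2q+1}\,(\sigma_1\sigma_2)^{-3(2q+1)}\,\sigma_1^3\sigma_2^3 .$$
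The first factor runs three parallel strands along the $(2,2q+1)$-torus knot, and the second cancels the framing due to its writhe. For every $q\ge1$ this knot is prime, and its group maps onto the granny knot group, preserving meridian and longitude.

## 3. Chains in the partial order.

In [SW06, §3] knots are partially ordered by the existence of an epimorphism that preserves peripheral structure. Our construction also recovers the result of Silver and Whitten that above every knot there is an infinite ascending chain of prime knots.

**Corollary 3.1.** *For every knot $k_0$ there are distinct prime knots $k_1,k_2,\ldots$ and epimorphisms*
$$\cdots\to\pi k_2\to\pi k_1\to\pi k_0,$$
*each sending meridian to meridian and longitude to longitude.*

**Proof.** Obtain $k_{i+1}$ from $k_i$ by the construction in the proof of Theorem 2.2, with $J$ a trefoil. By (2.1), the degrees of the Alexander polynomials increase strictly. ∎
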